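\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\setenumerate{label={\normalfont(\roman*)}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local covers of locally perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected graph $G$ is locally perfect if and only if its local cover is perfect, up to a factor of two in the degree of locality. For $r\ge 40$, if all balls of radius less than $r$ in $G$ are perfect, then so is its $r$-local cover $G_r$; and if $G_r$ is perfect, then so are all balls of radius less than $r/2$ in $G$.
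The proof also shows that perfection is a local property of graphs whose cycle space is generated by cycles of bounded length. Both results hold for odd-hole-free graphs too.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Characterising locally perfect graphs}

A graph whose balls of some fixed radius all have a given property can itself be very far from having that property. Graphs of large girth, for example, are locally trees, but their chromatic number is unbounded.
The \emph{$r$-local covering} $p_r\colon G_r\to G$ of Diestel, Jacobs, Knappe and Kurkofka~\cite{DJKK} offers a way to remove this discrepancy. It keeps the cycles of length at most $r$, and unwinds all other cycles as far as this permits (see Section~\ref{sec:coverings}).
The hope is that a local property of $G$ becomes a global property of $G_r$, to which the classical theory applies.

For chordal graphs this hope has been confirmed:

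\begin{theorem}[Abrishami, Knappe and Kobler {\cite[Theorem~1]{AKK}}]\label{thm:chordal}
Let $r\ge3$ be an integer. The $r/2$-balls of a graph $G$ are all chordal if and only if $G_r$ is chordal.
\end{theorem}

\noindent The structure theorems for locally chordal graphs rest on this result. In particular, Jacobs and Knappe~\cite{JK} use it to characterise these graphs by their canonical graph-decompositions; see also~\cite{AK}.

Chordal graphs are built from cliques along a tree, so Theorem~\ref{thm:chordal} leaves open whether this approach works for graph classes without such a structure. We show that it works for the class of all perfect graphs.

In this paper, a \defn{ball} is the subgraph induced by the vertices within a given distance of some vertex. A graph is \defn{$r$-locally perfect} if all its balls of radius less than $r/2$ are perfect.\footnote{For odd $r$, the largest of these balls are the $r/2$-balls of~\cite{DJKK}. For even $r$ the latter need not be induced subgraphs, which is why we avoid them.} An infinite graph is \defn{perfect} if all its finite induced subgraphs are.

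\begin{mainresult}\label{main:cover}
Let $G$ be a connected graph and $r\ge 40$ an integer.
\begin{enumerate}
\item If $G$ is $2r$-locally perfect, then $G_r$ is perfect.
\item If $G_r$ is perfect, then $G$ is $r$-locally perfect.
\end{enumerate}
The same holds with `odd-hole-free' in place of `perfect'.
\end{mainresult}

\noindent The content lies in~(i). It says that the local covering unwinds every odd hole of $G$ and creates no new one. In particular, if $G$ has finite clique number $\omega$, then $G_r$ is $\omega$-colourable, however large the chromatic number of $G$ may be.

Assertion~(i) is not obvious even when $G$ itself is perfect: a perfect graph can have an imperfect cover that preserves all balls of a prescribed radius (Example~\ref{ex:othercovers}). Infinite covers cannot be avoided either (Example~\ref{ex:finite}). Unlike Theorem~\ref{thm:chordal}, our result loses a factor of two in the degree of locality. Some loss is necessary (Example~\ref{ex:loss}), but we do not know how much.

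\subsection{Perfection and short cycles}

Call a graph \defn{$r$-generated} if its cycle space over $\mathbb F_2$ is generated by its cycles of length at most $r$. Examples are $r$-local covers, finite plane graphs whose inner faces have length at most $r$, and Cayley graphs of group presentations whose relators have length at most $r$. For these graphs there is no need to pass to a cover:

\begin{mainresult}\label{main:local}
Let $r\ge 40$ be an integer. An $r$-generated graph is perfect if and only if all its balls of radius less than $r$ are perfect. The same holds with `odd-hole-free' in place of `perfect'.
\end{mainresult}

\noindent Thus a single finite ball decides whether a locally finite Cayley graph of a finitely presented group is perfect.

For triangle-free graphs, Theorem~\ref{main:local} reduces to the fact that a sum of even cycles is even. This argument fails as soon as there are triangles, since these are odd cycles that perfect graphs may contain.
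Local-to-global theorems of a similar form are known for classes defined by metric conditions, such as median, bridged and weakly modular graphs~\cite{Chepoi,CCHO}. To our knowledge, none was known for perfect graphs.

Both our theorems follow from one statement about coverings. Consider the following two properties of a covering $p\colon X\to G$:
\begin{enumerate}[label={\normalfont(C\arabic*)}]
\item\label{C1} $X$ is $r$-generated.
\item\label{C2} Distinct vertices in the same fibre of $p$ have distance greater than $r$ in $X$.
\end{enumerate}

\begin{mainresult}\label{main:holes}
Let $r\ge40$ be an integer, and let $p\colon X\to G$ be a covering of connected graphs that satisfies \ref{C1} and \ref{C2}. If $X$ has an odd hole, then so does some ball of radius $r-1$ in~$G$.
\end{mainresult}

\subsection{On the proof of Theorem~\ref{main:holes}}

By a theorem of Truemper~\cite{Truemper}, the parity argument for triangle-free graphs can be repaired once we know that $X$ contains no pyramid and no odd wheel. There are two obstacles to showing this. First, a pyramid or wheel in $X$ can be arbitrarily large. Secondly, even one of diameter $O(r)$ need not project to an induced subgraph of $G$, since \ref{C1} and \ref{C2} involve the same number $r$.

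We deal with both by a single minimal counterexample. We define \emph{bad} holes of $X$ by two conditions, one in $X$ and one in $G$, and show that every pyramid and every odd wheel gives rise to a bad hole. By~\ref{C1}, a shortest bad hole has a short path attached to it which forms a triangle with the hole at one end but not at the other. From this path we obtain either a shorter bad hole or an odd hole in a ball of~$G$. The main tool is a way of replacing an arbitrarily long hole of $X$ by holes of small diameter in $G$, its \emph{shadows}, which retain its parity information near a given small set.

Studying a shortest hole through the vertices attached to it is a standard technique for Berge graphs; see for example~\cite{CCLSV}. The length count in Claim~\ref{cl:long} is close in spirit to the fact that local separations of order two always lift to the local cover~\cite{JKK}.

\subsection{Structure of the paper}

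Section~\ref{sec:background} collects what we need about holes, coverings and short cycles. Shadows and bad holes are introduced in Section~\ref{sec:shadows}, and the three theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the examples and some open questions.

\section{Background}\label{sec:background}

Our terminology is that of~\cite{Diestel}. Graphs are simple and may be infinite, and we often identify a subgraph with its vertex set. We write $\len P$ for the length of a path or cycle $P$, and $P^\circ$ for the set of inner vertices of a path $P$. A path $P$ is \defn{through} $U$ if $\emptyset\neq P^\circ\subseteq U$. The set of vertices at distance at most $k$ from $U$ is $N^k[U]$, and $N[U]:=N^1[U]$. Two vertex sets are \defn{anticomplete} if they are disjoint and no edge joins them. The diameter of a vertex set is measured in the ambient graph.

\subsection{Holes, pyramids and wheels}

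A \defn{hole} is an induced cycle of length at least four, and an \defn{antihole} is an induced subgraph whose complement is a hole. They are \defn{odd} if they have an odd number of vertices.

\begin{theorem}[Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}]\label{thm:SPGT}
A graph is perfect if and only if it has no odd hole and no odd antihole.
\end{theorem}

An \defn{attachment} of a hole $Z$ is a vertex outside $Z$ with a neighbour on $Z$. Its neighbours on $Z$ are its \defn{feet}. An attachment is a \defn{cap} if it has exactly two feet and these are adjacent.

A \defn{pyramid} is an induced subgraph consisting of a triangle, a further vertex called its \defn{apex}, and three paths from the apex to the three vertices of the triangle. These paths meet only in the apex, and at most one of them has length~$1$. Any two of them induce a hole. As two of the paths have the same parity, one of these three holes is odd.

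A \defn{wheel} $(Z,v)$ consists of a hole $Z$ and an attachment $v$ with at least three feet. The feet divide $Z$ into paths, the \defn{sectors}. A sector $L$ is \defn{long} if $\len L\ge2$; then $L+v$ is a hole. A wheel is \defn{odd} if it has an odd number of sectors of length~$1$. In an odd wheel either $Z$ or some long sector has odd length, so every odd wheel contains an odd hole. A \defn{line wheel} has exactly four sectors, which are alternately long and of length~$1$.

We shall use the following special case of Truemper's theorem.

\begin{theorem}[Truemper~\cite{Truemper}; see~\cite{CCKV}]\label{thm:Truemper}
If a finite graph contains no pyramid and no odd wheel, then its edges can be given weights in $\mathbb F_2$ so that every triangle has weight $1$ and every hole has weight~$0$.
\end{theorem}

Pyramids will arise as follows.

\begin{lemma}\label{lem:pyramid}
Let $v$ and $w$ be attachments of a hole $Z$ with no common foot, such that $v$ is a cap and $w$ is not. Let $R$ be a $v$--$w$ path with $R^\circ$ anticomplete to $Z$. Then $V(Z\cup R)$ contains a pyramid, and hence an odd hole. The lengths $\ell_1,\ell_2,\ell_3$ of the paths of this pyramid satisfy $\ell_1+\ell_2+1\le\len Z$ and $\ell_3\le\len R+1$.
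\end{lemma}
\begin{proof}
We may assume that $R$ is induced. Let $z,z'$ be the feet of $v$. If $w$ has only one foot, then $V(Z\cup R)$ induces a pyramid with this foot as its apex. Otherwise let $u$ and $u'$ be the first and the last foot of $w$ on the path $Z-zz'$. They are not adjacent, because $w$ is not a cap. Deleting the vertices strictly between $u$ and $u'$ leaves a pyramid with apex~$w$.
\end{proof}

\subsection{Local coverings}\label{sec:coverings}

A \defn{covering} $p\colon X\to G$ is a surjective homomorphism that maps the neighbourhood of every vertex $v$ bijectively to that of $p(v)$. In particular, $p(N[U])=N[p(U)]$ for all $U\subseteq V(X)$.

Given $r$, we call a cycle \defn{short} if it has length at most $r$. For a connected graph $G$, consider the closed walks that run from the base vertex to a short cycle, once around it, and back the same way. They generate a normal subgroup of $\pi_1(G)$. The \defn{$r$-local covering} $p_r\colon G_r\to G$ is the connected covering that corresponds to this subgroup~\cite[\S4]{DJKK}. The next lemma is known~\cite{DJKK,JKK}.

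\begin{lemma}\label{lem:Gr}
The $r$-local covering satisfies \ref{C1} and \ref{C2}.
\end{lemma}
\begin{proof}
The lifts of the above walks generate $\pi_1(G_r)$, and short cycles lift to short cycles. This gives~\ref{C1}. Every closed walk of length at most $r$ in $G$ is homotopic to a product of conjugates of short cycles, so its lifts are closed. This gives~\ref{C2}.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $p\colon X\to G$ satisfy \ref{C2}, and let $u,v$ be distinct vertices at distance less than $r$ in $X$. Then $p(u)\ne p(v)$, and $p(u),p(v)$ are adjacent if and only if $u,v$ are. Thus $p$ maps every induced subgraph of diameter less than $r$ isomorphically to an induced subgraph of~$G$.
\end{lemma}
\begin{proof}
The first assertion is immediate. If $p(u)$ and $p(v)$ are adjacent, then $u$ has a neighbour $v'$ in the fibre of $v$. Since $d(v,v')\le r$, we have $v'=v$.
\end{proof}

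\subsection{Interplay of separators and short cycles}

Let $S\subseteq V(X)$. An \defn{$S$-arc} is a segment of a short induced cycle of $X$ that has both ends in $S$, at least one inner vertex, and no inner vertex in $S$. We allow its two ends to coincide. The following lemma is a form of a well-known argument of Tim\'ar~\cite{Timar}; see also~\cite{BB}.

\begin{lemma}\label{lem:arcs}
Let $X$ be $r$-generated, let $S\subseteq V(X)$ be connected, and let $C$ be a component of $X-S$. For every partition of the $S$--$C$ edges into two non-empty classes, some $S$-arc through $C$ has its first edge in one class and its last edge in the other.
\end{lemma}
\begin{proof}
Suppose not. The $S$--$C$ edges on a short induced cycle are paired up by its $S$-arcs, so this cycle has an even number of edges in the first class. The short induced cycles generate the cycle space, so the same is true for every cycle. But $S$ and $C$ are connected, so some cycle has exactly one edge in each class.
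\end{proof}

The \defn{collar} of a component $C$ of $X-S$ is the set $C\cap N^{r/2}[S]$.

\begin{lemma}\label{lem:collar}
Let $p\colon X\to G$ be a covering of connected graphs that satisfies \ref{C1} and \ref{C2}, and let $S\subseteq V(X)$ be connected and of diameter at most $r/2$. Then the collar of every component of $X-S$ is connected, and its image avoids $p(S)$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $X-S$. Every vertex of its collar is joined to a neighbour of $S$ within the collar. The interior of every $S$-arc through $C$ lies in the collar. So by Lemma~\ref{lem:arcs}, all neighbours of $S$ in $C$ lie in the same component of the collar. The second assertion follows from~\ref{C2}, as every vertex of the collar has distance at most $r$ from every vertex of~$S$.
\end{proof}

\section{Shadows and bad holes}\label{sec:shadows}

From now until the end of Section~\ref{sec:proofholes}, we fix $r\ge40$ and a covering $p\colon X\to G$ of connected graphs that satisfies \ref{C1}, \ref{C2} and
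\begin{enumerate}[label={\normalfont(C\arabic*)},start=3]
\item\label{C3} No ball of radius $r-1$ in $G$ contains an odd hole.
\end{enumerate}
By Lemma~\ref{lem:embed}, $X$ has no odd hole of length less than $2r$. Our aim is to show that it has none at all.

\subsection{Frames}

A \defn{frame} is a pair $(F,J)$, where $F$ is a finite connected induced subgraph of $X$ and $J$ is a connected set of at most five vertices of $F$, such that every vertex of $F$ outside $N_F[J]$ has degree~$2$ in $F$. Its \defn{core} is $I:=N^3_F[J]$.

A \defn{port} is a vertex of $I$ with a neighbour in $F-I$. A port has distance exactly $3$ from $J$ in $F$. So it has one neighbour in $F-I$ and one in $I$, and the latter has degree $2$ in $F$ and is not a port. The components of $F-I$ are the interiors of paths between two distinct ports. We call these paths the \defn{excursions} of the frame.

Excursions can be long, and we have no control over their images. We therefore replace them by connected sets close to $p(I)$. Put
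\[
S:=I\cup\big(N_X[I]\smallsetminus V(F)\big).
\]
This set is connected and lies within distance $4$ of $J$, so it has diameter at most $12$. The \defn{clusters} of the frame are the components of $G\big[N^{r/2}[p(S)]\big]-p(S)$. Distinct clusters are anticomplete. By Lemma~\ref{lem:embed} we may identify $F[I]$ with its image in $G$, and we shall do so. Let $G_F$ be the subgraph of $G$ induced by $I$ and all the clusters.

\begin{lemma}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}
\item $G_F$ lies within distance $r/2+8$ of each vertex of $J$. In particular, it has no odd hole.
\item Each port has exactly one neighbour in $G_F-I$, the image of its neighbour in $F-I$. The other vertices of $I$ have none.
\item The two ends of an excursion are adjacent to the same cluster.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from the definitions and~\ref{C3}. For (ii), note that the neighbours of $v\in I$ in $G$ are the images of its neighbours in $X$. Those that lie in $S$ are mapped to $p(S)$. The others lie in $F-I$, and their images avoid $p(S)$ by Lemma~\ref{lem:embed}. For (iii), note that the interior of an excursion lies in one component of $X-S$, and apply Lemma~\ref{lem:collar}.
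\end{proof}

We may thus speak of \defn{the cluster} of a port or of an excursion. For distinct ports $b,c$ with the same cluster $K$, let $\mu(b,c)\in\mathbb F_2$ be the parity of the length of a shortest $b$--$c$ path through $K$. For three such ports put
\[
\eps(b,b',c):=\mu(b,b')+\mu(b,c)+\mu(b',c).
\]
This number tells us whether paths from the three ports meet in a triangle:

\begin{lemma}\label{lem:type}
Let $b,b',c$ be distinct ports with cluster $K$, and let $P$ be an induced $b$--$b'$ path in $G_F-K$. Let $R$ be a path in $G_F-K$ that starts in $c$ and whose last vertex $v$ is its only vertex in $N[P]$. Then $v\neq c$. Moreover, $\eps(b,b',c)=1$ if and only if $v$ has exactly two neighbours on $P$ and these are adjacent.
\end{lemma}
\begin{proof}
The ports with cluster $K$ have degree $1$ in $G_F-K$, and no other vertex of $G_F-K$ has a neighbour in $K$. So every induced path in $G_F-K$ between two of these ports forms a hole with a shortest path between them through $K$. This hole is even. Hence the parity of every such induced path is given by~$\mu$.

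Being of degree $1$, the vertex $c$ is not on $P$. Its neighbour has degree $2$ and is not an end of $P$, so it is not on $P$ either. Thus $v\ne c$, and so $v\notin P$.

We may assume that $R$ is induced. Let $u$ and $u'$ be the first and the last neighbour of $v$ on $P$. The three paths $P$, $bPuvRc$ and $b'Pu'vRc$ are induced. Adding their lengths shows that $\eps(b,b',c)$ is the parity of $\len{uPu'}$. If $\len{uPu'}\ge2$, then $bPuvu'Pb'$ is induced too, so it has the same parity as $P$ and $\len{uPu'}$ is even. Hence $\eps(b,b',c)=1$ if and only if $\len{uPu'}=1$.
\end{proof}

\subsection{Shadows}

Let $(F,J)$ be a frame and $Z$ a hole in $F$. As $F$ is connected, $Z$ meets $I$. The components of $Z[I\cap V(Z)]$ are the \defn{pieces} of $Z$.

If $Z\subseteq I$, then $Z$ is its only piece and, viewed as a hole in $G_F$, its only \defn{shadow}. Otherwise $Z$ consists alternately of pieces and excursions. Consider the multigraph on the clusters that has one edge for each piece, joining the clusters of its two ends. By Lemma~\ref{lem:frame}\,(iii) these edges form a closed trail, so they can be partitioned into cycles, where we allow cycles of length $1$ or $2$.

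Given any cycle in this multigraph, take the pieces that are its edges. Every cluster $K$ on the cycle is the cluster of exactly two ends of these pieces; join these two by a shortest path through $K$. By Lemma~\ref{lem:frame}\,(ii), the result is a hole $H$ in $G_F$. We call the holes obtained in this way the \defn{shadows} of~$Z$. A vertex of $I$ that is not a port has no neighbour in $H-I$.

Let $H$ be a shadow. A port $c$ is \defn{free} if it is not on $H$ but its cluster $K$ meets $H$. Its \defn{type} is then
\[
t_H(c):=\eps(b,b',c),
\]
where $b,b'$ are the two ports on $H$ with cluster $K$. Delete from $G_F$ the hole $H$ and all clusters that meet it. Call the remaining vertices with a neighbour in $H\cap I$ the \defn{contacts} of $H$. They lie in $I$, and they are not ports: if the neighbour of a port in $I$ lies on $H$, then so does the port. Now delete the contacts too. The components that remain are the \defn{regions} of~$H$.

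\begin{lemma}\label{lem:regions}
Let $H$ be a shadow and $D$ a region containing a free port $c$. Then some contact has a neighbour in $D$, and any such contact is a cap of $H$ if and only if $t_H(c)=1$. In particular, all free ports in $D$ have the same type.
\end{lemma}
\begin{proof}
Such a contact exists because $I$ is connected and meets $H$. Given one, $v$ say, let $R$ be a $c$--$v$ path in $D+v$. A free port has only one neighbour outside its cluster, so no inner vertex of $R$ is a free port. Hence $R^\circ$ is anticomplete to $H$. Now apply Lemma~\ref{lem:type} to $R$ and $P:=H-K$, where $K$ is the cluster of~$c$.
\end{proof}

\subsection{Bad holes}

A hole $Z$ of $X$ is \defn{bad} if there are a component $C$ of $X-N[Z]$ and a vertex $a\in Z$, with neighbours $a^-,a^+$ on $Z$, such that the following holds.\begin{enumerate}[label={\normalfont(B\arabic*)}]
\item\label{B1} The neighbours of $C$ include a cap of $Z$, and an attachment $y$ whose only foot is~$a$.
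\item\label{B2} There are vertices $c\in C$ and $b\in Z$ within distance $10$ of $a$, and a $p(c)$--$p(b)$ path in $G$ that avoids $N[p(\{a^-,a,a^+\})]$ and stays within distance $r/2+10$ of $p(a)$.
\end{enumerate}
Note that the path in~\ref{B2} need not lift to a $c$--$b$ path. Let $\ell$ be the least length of a bad hole, with $\ell:=\infty$ if there is none.

\begin{lemma}\label{lem:B2}
Let $(F,J)$ be a frame and $Z$ a hole in $F$ that satisfies \ref{B1} with some $C$ and some $a\in N_F[J]$. If an excursion on $Z$ and an excursion through $C$ have the same cluster, then $Z$ is bad.
\end{lemma}
\begin{proof}
The vertices $a^-,a,a^+$ lie in the core and are not ports, so they have no neighbour in this cluster. The cluster lies within distance $r/2+9$ of $a$. It contains the images of the second vertices of the two excursions, and these vertices have distance at most $9$ from $a$. Thus \ref{B2} holds.
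\end{proof}

Let $E$ and $E'$ be distinct excursions with the same cluster, with ends $b,b'$ and $c,c'$ respectively. We call them \defn{twisted} if
\[
\mu(b,c)+\mu(b',c)+\mu(b,c')+\mu(b',c')=1 .
\]
This condition is symmetric in $E$ and $E'$, and it is equivalent to $\eps(b,b',c)\ne\eps(b,b',c')$.

\begin{lemma}\label{lem:twisted}
If two excursions $E,E'$ are twisted, then $E$ forms a bad hole with some shortest path in $F[I]$ between its ends.
\end{lemma}
\begin{proof}
Name the ends so that $\eps(b,b',c)=1$ and $\eps(b,b',c')=0$. Choose a shortest $b$--$b'$ path $P$ in $F[I]$ and a path $R'$ in $F[I]$ from $c'$ to $N[P]$ so that $R'$ is as short as possible. Let $y$ be the last vertex of $R'$.

As $P$ is a shortest path, the first and the last neighbour of $y$ have distance at most $2$ on $P$. This distance is not $1$, by Lemma~\ref{lem:type}. It is not $2$, since we could then reroute $P$ through $y$ and shorten $R'$. So $y$ has only one neighbour $a$ on $P$. As $a$ has degree at least $3$ in $F$, it lies in $N_F[J]$.

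Let $R$ be a shortest path in $F[I]$ from $c$ to $N[P]$. By Lemma~\ref{lem:type}, its last vertex $x$ is a cap of the hole $Z:=E\cup P$. The connected graph $(R-x)\cup E'\cup(R'-y)$ is anticomplete to $Z$, so it lies in a component $C$ of $X-N[Z]$. Hence \ref{B1} holds, and $Z$ is bad by Lemma~\ref{lem:B2}.
\end{proof}

\subsection{From wheels and pyramids to bad holes}

When we pass from a hole to one of its shadows, an attachment may lose some of its feet. The next lemma describes what happens if it becomes a cap.

\begin{lemma}\label{lem:caploop}
Let $(F,J)$ be a frame and $(Z,v)$ a wheel in $F$ such that $v\in J$ has a foot on every piece of $Z$. Suppose that $v$ is a cap of some shadow of $Z$. Then there are two distinct long sectors $L,L'$, joined by a sector of length~$1$, that contain excursions with the same cluster. Moreover, unless $(Z,v)$ is a line wheel, both $L+v$ and $L'+v$ have length at least~$\ell$.
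\end{lemma}
\begin{proof}
Distinct pieces are anticomplete. So the shadow contains only one piece, and this piece contains exactly two feet $s,s'$ of $v$, which are adjacent. Let $b$ be the end of this piece on the side of $s$, and $c$ its end on the side of $s'$. They have the same cluster.

As $v$ has a third foot, $Z$ has another piece. Hence the excursions $E$ from $b$ and $E'$ from $c$ are distinct, and their other ends $b'$ and $c'$ lie on other pieces. Follow these pieces from $b'$ and from $c'$ to the first feet $u$ and $u'$ of $v$. Let $L$ be the $s$--$u$ sector containing $E$, and $L'$ the $s'$--$u'$ sector containing~$E'$.

If $u$ and $u'$ are adjacent, then $(Z,v)$ is a line wheel. Otherwise consider the four paths
\[
ss',\qquad svu',\qquad uvs',\qquad uvu',
\]
where the last one is replaced by the trivial path if $u=u'$. Their total length is odd. They extend along the pieces to induced $b$--$c$, $b$--$c'$, $b'$--$c$ and $b'$--$c'$ paths in $F[I]$, and each of the four segments used for this is added exactly twice. As in the proof of Lemma~\ref{lem:type}, the parities of the extended paths are given by $\mu$. So $E$ and $E'$ are twisted. Since $L+v$ consists of $E$ and a path in $F[I]$, Lemma~\ref{lem:twisted} gives $\len{L+v}\ge\ell$. The same holds for~$L'$.
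\end{proof}

\begin{lemma}\label{lem:wheel}
Every odd wheel $(Z,v)$ in $X$ has two distinct long sectors $L,L'$ such that $L+v$ and $L'+v$ have length at least~$\ell$.
\end{lemma}
\begin{proof}
In the frame $(Z+v,\{v\})$, every piece of $Z$ contains a foot of $v$, and every sector of length~$1$ lies on a piece. The pieces can be partitioned among some shadows. So one shadow $H$ contains an odd number of sectors of length~$1$. Since $G_F$ has no odd hole, $(H,v)$ is not an odd wheel. Hence $v$ is a cap of $H$. As line wheels are not odd, Lemma~\ref{lem:caploop} completes the proof.
\end{proof}

\begin{lemma}\label{lem:pyramidbad}
All three holes of every pyramid in $X$ have length at least~$\ell$.
\end{lemma}
\begin{proof}
Let $a$ be the apex, and let $P_1,P_2,P_3$ be the paths in order of increasing length. It suffices to consider the hole $Z$ induced by $P_1\cup P_2$. If $P_1$ is an edge $av$, then $v$ and the hole induced by $P_2\cup P_3$ form an odd wheel whose long sectors are $P_2$ and $P_3$. Then $Z=P_2+v$, and we are done by Lemma~\ref{lem:wheel}.

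Now let $\len{P_1}\ge2$. Since $X$ has no hole of length $5$, both $P_2$ and $P_3$ have length at least $3$. The second vertex of $P_3$ has $a$ as its only foot on $Z$, and its last vertex is a cap. The vertices between these two lie in a component $C$ of $X-N[Z]$. So \ref{B1} holds. Let $c$ be the third vertex of $P_3$ and $b$ the fourth vertex of $P_2$. Within the pyramid, they are joined by a path that avoids $S:=N[\{a^-,a,a^+\}]$. So they lie in the collar of the same component of $X-S$, and Lemma~\ref{lem:collar} gives~\ref{B2}. Thus $Z$ is bad.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Transferring a bad hole to the base graph}

By Lemmas~\ref{lem:wheel} and~\ref{lem:pyramidbad}, it remains for us to rule out bad holes. We first show that no hole in a ball of $G$ can imitate a bad hole around one of its caps.

\begin{lemma}\label{lem:transfer}
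Let $Z$ be a bad hole, with $C$ as in \ref{B1} and \ref{B2}, and let $x$ be a cap of $Z$ with a neighbour in $C$. Let $Y\subseteq V(Z)\cap N^7[x]$ contain the feet of $x$, and assume that $N[Y]$ is connected. Let $B$ be the ball of radius $r-1$ around $p(x)$, and let $H$ be a hole in $B$ that contains $p(N_Z[Y])$. Suppose that $p(x)$ is a cap of $H$, and that $w$ is an attachment of $H$ that is not a cap and has all its feet in $p(Y)$.

Then no connected set in $B$ that is anticomplete to $H$ contains both a neighbour of $w$ and the image of a neighbour of $x$ in~$C$.
\end{lemma}
\begin{proof}
Suppose that $D_0$ is such a set, and let $D$ be the component of $B-N[p(Y)]$ that contains it. Every application of Lemma~\ref{lem:pyramid} below takes place in $B$, which has no odd hole.

We first show that $D$ is anticomplete to $H$. If not, a shortest path in $D$ from $D_0$ to $N[H]$ ends in an attachment $t$ of $H$. It has no foot in $p(Y)$, so it shares no foot with $p(x)$ or with $w$. Lemma~\ref{lem:pyramid} now applies either to $p(x)$ and $t$, or to $t$ and $w$. This is a contradiction. Consequently, by Lemma~\ref{lem:pyramid} again,
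\begin{equation}\label{eq:share}
\parbox{.82\textwidth}{\emph{if two attachments of $H$ have neighbours in $D$ and exactly one of them is a cap, then they have a common foot.}}
\end{equation}

The set $S:=N[Y]$ has diameter at most $16$. By Lemma~\ref{lem:collar}, the collar of each component of $X-S$ is mapped into a single component of $B-N[p(Y)]$. If that component is $D$, we say that the component of $X-S$ lies \emph{over} $D$. The component $C^+$ that contains $C$ lies over $D$, by the choice of $D_0$.

No component over $D$ meets $Z$. Indeed, since $S\cap V(Z)=N_Z[Y]$, such a component would contain a neighbour of $N_Z[Y]$. The image of this neighbour would lie in $D$ and be adjacent to~$H$.

Let $a$ and $y$ be as in~\ref{B1} and~\ref{B2}. We claim that $a\in Y$. Otherwise $y\notin S$, so $y\in C^+$. As $C^+$ avoids $Z$, we then have $a\in N_Z[Y]$. But now $p(y)\in D$ is adjacent to $p(a)\in H$, a contradiction.

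Thus $y\in S$, and $p(y)$ is an attachment of $H$ with a neighbour in $D$. By Lemma~\ref{lem:embed}, its only foot in $p(N_Z[Y])$ is $p(a)$. In particular, it is not a cap. By~\eqref{eq:share} it shares a foot with $p(x)$, so $a$ is a foot of~$x$.

Finally, let $W$ be the $p(c)$--$p(b)$ path from~\ref{B2}. It starts in $D$, since $c$ lies in the collar of $C^+$. It lies in $B$, since $r/2+17\le r-1$. If $W$ avoided $N[H]$, then $p(b)$ would lie in $D$, so $b\in Z$ would lie in a component over $D$. Hence $W$ has a first vertex $t$ in $N[H]$. This is an attachment of $H$ with a neighbour in $D$.

None of $p(a^-),p(a),p(a^+)$ is a foot of $t$. So $t$ shares no foot with $p(x)$, and $t$ is a cap by~\eqref{eq:share}. As $t\notin D$, it has a foot in $p(Y)$. So both its feet lie in $p(N_Z[Y])\smallsetminus\{p(a)\}$. Thus $t$ and $p(y)$ contradict~\eqref{eq:share}.
\end{proof}

\begin{corollary}\label{cor:transfer}
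Let $Z$, $C$ and $x$ be as in Lemma~\ref{lem:transfer}. Let $(F,J)$ be a frame that contains $Z$ and an $x$--$w$ path $R$ through $C$ with $x,w\in J$. Assume that some vertex of $J$ outside $Z$ has a foot on every piece of $Z$. Let $H$ be a shadow of $Z$ such that $x$ is a cap of $H$, and $w$ is an attachment of $H$ but not a cap. Then $R$ contains an excursion whose cluster meets~$H$.
\end{corollary}
\begin{proof}
Let $Y$ consist of the vertices of $H\cap I$ that are not ports. Then $N_Z[Y]=V(H)\cap I$, and $Y$ contains all feet of $x$ and $w$ on $H$. Moreover, $Y\subseteq N^7[x]$, and $N[Y]$ is connected through the vertex of $J$ with a foot on every piece. The union of $R^\circ\cap I$ and the clusters of the excursions on $R$ is connected in $G_F$. If none of these clusters met $H$, this union would be anticomplete to $H$ by Lemma~\ref{lem:frame}\,(ii), contradicting Lemma~\ref{lem:transfer}.
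\end{proof}

\subsection{There are no bad holes}

\begin{proposition}\label{prop:nobad}
The graph $X$ has no bad hole.
\end{proposition}
\begin{proof}
Suppose that $Z$ is a bad hole of length $\ell<\infty$, with $C$, $a$ and $y$ as in \ref{B1} and \ref{B2}. Partition the $N[Z]$--$C$ edges according to whether their end in $N[Z]$ is a cap of $Z$. Both classes are non-empty by~\ref{B1}. So Lemma~\ref{lem:arcs} yields an $N[Z]$-arc $A$ through $C$ from a cap $x$ to an attachment $j$ that is not a cap. As $A$ lies on a short induced cycle, it has no chord except possibly $xj$, and
\begin{equation}\label{eq:A}
\len A\le r-1,\qquad\text{with } \len A\le r-2 \text{ if $x$ and $j$ are not adjacent.}
\end{equation}

\begin{claim}\label{cl:foot}
The attachments $x$ and $j$ have a common foot~$z$.
\end{claim}
\begin{claimproof}
Suppose not. Apply Lemma~\ref{lem:pyramid} to the edge $xj$ if it exists, and to $A$ otherwise. By~\eqref{eq:A} we obtain a pyramid whose paths have lengths with $\ell_1+\ell_2+1\le\ell$ and $\ell_3\le r-1$. Lemma~\ref{lem:pyramidbad} gives $\ell_1+\ell_3+1\ge\ell$, so $\ell_2\le\ell_3$. Likewise $\ell_1\le\ell_3$. Hence all three holes of the pyramid have length at most $2r-1$. One of them is odd, which is impossible.
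\end{claimproof}

\begin{claim}\label{cl:long}
We have $\ell>r$.
\end{claim}
\begin{claimproof}
Suppose that $\ell\le r$. By Lemma~\ref{lem:embed}, $H:=p(Z)$ is a hole, and the feet of $p(x)$ and $p(j)$ on $H$ are the images of those of $x$ and $j$ on $Z$. Both $H$ and $p(A)$ lie within distance $r/2+1$ of $p(x)$. Let $Y$ be the set of all feet of $x$ and $j$. By Claim~\ref{cl:foot}, Lemma~\ref{lem:transfer} applies with $w=p(j)$. It shows that $p(A^\circ)$ meets $N[H]$. Let $f$ and $f'$ be the first and the last vertex of $A^\circ$, starting from $x$, whose image lies in $N[H]$.

As $A^\circ$ is anticomplete to $Z$, Lemma~\ref{lem:embed} shows that
\begin{equation}\label{eq:far}
d_X(g,u)\ge r\quad\text{whenever $g\in A^\circ$ and $u\in Z$ have equal or adjacent images.}
\end{equation}
Every vertex of $A$ is within distance $r/2$ of both $x$ and $j$, and $Z$ has diameter at most $r/2$. So in~\eqref{eq:far}, neither $g$ nor $u$ is adjacent to $x$ or to $j$. It follows that $p(f)$ and $p(f')$ are attachments of $H$ that share no foot with $p(x)$ or $p(j)$. Applying Lemma~\ref{lem:pyramid} to paths in $p(xAf)$ and in $p(f'Aj)$, we see from~\ref{C3} that $p(f)$ is a cap and $p(f')$ is not. In particular, $f\neq f'$.

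The feet of $p(x)$ and those of $p(f)$ span two disjoint edges of $H$, and these have distance at most $(\ell-2)/2$ on $H$. A foot of $p(j)$ and a foot of $p(f')$ have distance at most $\ell/2$ on $H$. So~\eqref{eq:far} gives
\[
r\le\len{xAf}+1+\tfrac{\ell-2}{2}\qquad\text{and}\qquad r\le\len{f'Aj}+1+\tfrac{\ell}{2}.
\]
Since $f\ne f'$, adding these inequalities yields $2r\le\len A+\ell\le 2r-1$, a contradiction.
\end{claimproof}

Consider the frame $\big(X[V(Z\cup A)],\{x,z,j\}\big)$. Every piece of $Z$ contains a foot of $j$. Let $P_0$ be the piece that contains the feet of $x$, and let $H$ be a shadow containing $P_0$. Then $x$ is a cap of $H$, and $j$ is an attachment of~$H$.

\begin{claim}\label{cl:cap}
The vertex $j$ is a cap of~$H$.
\end{claim}
\begin{claimproof}
Suppose not. By Corollary~\ref{cor:transfer}, the arc $A$ contains an excursion $E$ whose cluster $K$ meets $H$. This is the only excursion on $A$, as the inner vertices of $A$ have degree $2$ in the frame. Let $c$ be the end of $E$ closer to $x$ on $A$, and $c'$ its other end. Let $b,b'$ be the ports on $H$ with cluster $K$. By Lemma~\ref{lem:regions}, $t_H(c)=1$ and $t_H(c')=0$. Hence $\eps(c,c',b)\ne\eps(c,c',b')$, say $\eps(c,c',b)=1$.

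Let $P$ be the path $cAxjAc'$ if $x$ and $j$ are adjacent, and $cAxzjAc'$ otherwise. It is an induced path in the core. Consider any port $d$ with cluster $K$ on a piece of $Z$ other than $P_0$. Following this piece from $d$, we first meet $N[P]$ in a foot of $j$, and this foot has no other neighbour on $P$. So $\eps(c,c',d)=0$ by Lemma~\ref{lem:type}.

Thus $b$ lies on $P_0$. The excursion that starts in $b$ ends in $b'$ if $P_0$ is the only piece, and on another piece otherwise. In either case it is twisted with $E$. By Lemma~\ref{lem:twisted} and~\eqref{eq:A}, we get $\ell\le\len{E\cup P}\le r$. This contradicts Claim~\ref{cl:long}.
\end{claimproof}

Since $j$ is a cap of $H$ but not of $Z$, it has at least three feet on $Z$. So Lemma~\ref{lem:caploop} applies to the wheel $(Z,j)$ and gives two long sectors $L,L'$ that contain excursions with the same cluster. As $\len L+\len{L'}<\ell$, both holes $L+j$ and $L'+j$ are shorter than $Z$. Therefore neither of them is bad, and $(Z,j)$ is a line wheel.

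\begin{claim}\label{cl:feet}
All feet of $x$ and $y$ on $Z$ are feet of~$j$.
\end{claim}
\begin{claimproof}
Suppose that $v\in\{x,y\}$ has a foot in $L^\circ$, say. Then $v$ has no foot on $L'$. Let $C'$ be the component of $X-N[L'+j]$ that contains $L^\circ$. The ends of $L$ are caps of $L'+j$ with a neighbour in $C'$. Take a path that starts in $L^\circ$, moves to $v$, and continues in $C$ to a neighbour of $j$. Its first vertex adjacent to $j$ is a neighbour of $C'$ whose only foot on $L'+j$ is $j$. So $L'+j$ satisfies~\ref{B1}, and it is bad by Lemma~\ref{lem:B2}. This is a contradiction.
\end{claimproof}

To finish the proof we change the frame. Let $Q$ be a shortest $x$--$y$ path through $C$. By Claim~\ref{cl:feet},
\[
\big(X[V(Z\cup Q)\cup\{j\}],\ \{x,z,j,a,y\}\big)
\]
is a frame, and from now on all terms refer to it. Each of $L$ and $L'$ contains at most one excursion, and $Z$ contains no others. Since $L+j$ and $L'+j$ are shorter than $Z$, Lemma~\ref{lem:twisted} shows that
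\begin{equation}\label{eq:untwisted}
\text{\emph{no excursion on $Z$ is twisted with an excursion on $Q$.}}
\end{equation}

Let $H_0$ be a shadow of $Z$ that contains $a$. There are two possibilities:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{all} $H_0$ contains all pieces of $Z$.
\item\label{two} $Z$ has two pieces, its four ports have the same cluster, and the piece not on $H_0$ lies on a second shadow $H_1$. Then $j$ is a cap of both $H_0$ and~$H_1$.
\end{enumerate}

Let $D_x$ and $D_y$ be the regions of $H_0$ that contain the second and the penultimate vertex of $Q$, respectively. Then $y$ is a contact with a neighbour in $D_y$, and it is not a cap. On the other hand, some contact that is a cap of $H_0$ has a neighbour in $D_x$. Indeed, if the feet of $x$ lie on $H_0$, we can take $x$. If not, we are in case~\ref{two} and $D_x$ contains $x$ and the piece on $H_1$, so we can take~$j$.

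Next, $Q$ contains an excursion whose cluster meets $H_0$. If $x$ is a cap of $H_0$, this is Corollary~\ref{cor:transfer}. Otherwise $D_x$ contains free ports, namely the ends of the piece on $H_1$. Without such an excursion we would have $D_x=D_y$, which contradicts Lemma~\ref{lem:regions}.

List the ends of all these excursions as $c_1,c_1',\dots,c_m,c_m'$, in their order on $Q$ from $x$ to $y$. Then $c_1\in D_x$ and $c_m'\in D_y$, and $c_i'$ lies in the same region as $c_{i+1}$ for all $i<m$. By Lemma~\ref{lem:regions},
\[
t_{H_0}(c_1)=1,\qquad t_{H_0}(c_i')=t_{H_0}(c_{i+1})\ \text{ for } i<m,\qquad t_{H_0}(c_m')=0 .
\]
So some excursion $E$ on $Q$ has ends $c,c'$ with $t_{H_0}(c)\ne t_{H_0}(c')$.

In case~\ref{all}, the two ports on $H_0$ with the cluster of $E$ are the ends of an excursion on $Z$. This excursion is twisted with $E$, contradicting~\eqref{eq:untwisted}.

In case~\ref{two}, the only contacts of $H_1$ are $j$ and possibly $x$. These are caps, so $t_{H_1}(c)=t_{H_1}(c')=1$ by Lemma~\ref{lem:regions}. Summing over the four ports $b$ on $Z$, we get
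\[
\sum_b\big(\mu(b,c)+\mu(b,c')\big)=t_{H_0}(c)+t_{H_0}(c')+t_{H_1}(c)+t_{H_1}(c')=1 .
\]
These four ports are also the ends of the two excursions on $Z$. So one of those is twisted with $E$, which again contradicts~\eqref{eq:untwisted}.
\end{proof}

\subsection{Proof of Theorem~\ref{main:holes}}\label{sec:proofholes}

\begin{proof}[Proof of Theorem~\ref{main:holes}]
Assume~\ref{C3}; we show that every hole $Z$ of $X$ is even. By Proposition~\ref{prop:nobad} we have $\ell=\infty$. So by Lemmas~\ref{lem:wheel} and~\ref{lem:pyramidbad}, $X$ contains no odd wheel and no pyramid.

By~\ref{C1}, the hole $Z$ is a sum of finitely many triangles and short holes. Apply Theorem~\ref{thm:Truemper} to the finite subgraph of $X$ induced by these cycles. Triangles have odd length, and the short holes of $X$ have even length. So on each summand the weight agrees with the length modulo~$2$. Both functions are linear on the cycle space, so they also agree on $Z$. As $Z$ has weight $0$, it has even length.
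\end{proof}

\subsection{Proofs of Theorems~\ref{main:cover} and~\ref{main:local}}

\begin{proof}[Proof of Theorem~\ref{main:cover}]
By Lemma~\ref{lem:Gr}, the covering $p_r$ satisfies \ref{C1} and \ref{C2}.

(i): If the balls of radius $r-1$ in $G$ have no odd hole, then $G_r$ has none by Theorem~\ref{main:holes}. Suppose that these balls are even perfect. An odd antihole in $G_r$ would have diameter $2$, so by Lemma~\ref{lem:embed} it would project to an odd antihole in one of them. Hence $G_r$ has no odd antihole either, and it is perfect by Theorem~\ref{thm:SPGT}.

(ii): Every ball of radius less than $r/2$ in $G$ is the image of a ball of the same radius in $G_r$. By Lemma~\ref{lem:embed}, the two are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:local}]
Balls are induced subgraphs, so one direction is trivial. For the other we may assume that the graph is connected. Its identity map then satisfies \ref{C1} and \ref{C2}, and the proof of Theorem~\ref{main:cover}\,(i) applies.
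\end{proof}

\section{Counterexamples to possible strengthenings of Theorem~\ref{main:cover}}\label{sec:examples}

\subsection{The degree of locality}

Can $2r$ be replaced with $r$ in Theorem~\ref{main:cover}\,(i)? With our definition of balls it cannot.

\begin{example}\label{ex:loss}
For every even $r\ge6$, there is a finite $r$-locally perfect graph $G$ such that $G_r$ is not perfect.
\end{example}
\begin{proof}
Let $G$ consist of a cycle $Z$ of length $r+1$ and a vertex adjacent to four consecutive vertices of $Z$. It has a plane drawing whose inner faces are three triangles and a cycle of length $r$, so $G_r=G$. The only odd hole or odd antihole of $G$ is $Z$. Every vertex of $G$ has distance at least $r/2$ from some vertex of $Z$, so $G$ is $r$-locally perfect.
\end{proof}

\subsection{Other coverings}

The $r$-local covering cannot be replaced with an arbitrary covering that preserves large balls.

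\begin{example}\label{ex:othercovers}
For every $r$, some finite perfect graph has an imperfect double cover that satisfies~\ref{C2}.
\end{example}
\begin{proof}
Take an $s$--$t$ path of length $3$ and add a vertex adjacent to all its vertices. This graph $M$ is chordal, and it has induced $s$--$t$ paths of lengths $2$ and $3$. Attach a cycle of some even length $n>\max\{r,3\}$ at $s$, and another at $t$. All blocks of the resulting graph are perfect, so it is perfect.

It has a double cover that consists of two copies of $M$, in which the two copies of $s$ are joined by two paths of length $n$, and so are the two copies of $t$. This cover satisfies~\ref{C2}, and it has a hole of length $2n+5$.
\end{proof}

\subsection{Finite coverings}

A finite locally perfect graph need not have a finite perfect cover that preserves even its triangles.

\begin{example}\label{ex:finite}
Let $r\ge3$ and $n\ge 5r$. The square $C_n^2$ of the $n$-cycle is $2r$-locally perfect, but none of its finite connected covers in which triangles lift to triangles is perfect.
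\end{example}
\begin{proof}
The balls of radius less than $r$ are squares of paths, so they are chordal. The covers in question are the graphs $C_m^2$ where $n$ divides $m$. Going once around the $m$-cycle in steps of size $2$, except for $k$ non-consecutive steps of size $1$, gives a hole of length $(m+k)/2$ in $C_m^2$. Two of the values $k\in\{0,1,2,3\}$ have the parity of $m$, and they give holes of different parities.
\end{proof}

Three questions remain. Does Theorem~\ref{main:cover}\,(i) hold with $r+O(1)$ in place of $2r$? Does it hold for all $r\ge3$? And does it hold for even-hole-free graphs?

\end{document}
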